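\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\tbp}{\tau_0^{\mathrm{BP}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{Var}
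\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\wcost}{wcost}
\DeclareMathOperator{\ri}{ri}

\title{Critical KCM beyond two dimensions:\\ finite stable sets and infinitely many universality classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infection time of a critical kinetically constrained model (KCM) on $\Z^2$ diverges like $\exp(q^{-\nu+o(1)})$ as the density $q$ of facilitating sites vanishes. The exponent $\nu$ equals that of the corresponding bootstrap percolation if there are finitely many stable directions, and is twice as large otherwise. We examine how much of this partition survives in higher dimensions, where KCM exponents were known only for the Fredrickson--Andersen models.

We prove that its first half holds on every $\Z^d$, under a growth condition which is automatic in the plane: both exponents equal $\alpha/(d-1)$, where $\alpha$ is the difficulty of the family. The second half fails already on $\Z^3$, where the ratio of the two exponents takes every rational value in $[1,2]$. Both results rest on nested East-like excursions of critical droplets. The new classes appear when the excursions have to be exponentially long.
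\end{abstract}

\section{Introduction}
\subsection{Kinetically constrained models}
We refer to \cite{HT} for background and begin with the definitions. Let $d\ge2$. An \emph{update family} $\cU$ is a finite non-empty collection of finite non-empty subsets of $\Z^d\setminus\{0\}$, its \emph{rules}. We identify a configuration with its set $A\subset\Z^d$ of \emph{infected} sites. Under the measure $\mu$ each site is infected independently with probability $q$. Let $c_x$ be the indicator that $x+X\subset A$ for some $X\in\cU$. In the \emph{$\cU$-KCM} the state of each site $x$ is resampled from $\mu$ at rate $c_x$. Changes of state at a site with $c_x=1$ are called \emph{legal}.

The process is reversible with respect to $\mu$ and has Dirichlet form
\[\cD(f)=\sum_{x\in\Z^d}\mu(c_x\var_x(f)),\]
where $\var_x$ is the variance with respect to the state of $x$. The \emph{relaxation time} $\trel$ is the best constant such that $\var(f)\le\trel\cD(f)$ for all local $f$. The \emph{infection time} $\tau_0$ is the first time at which the origin is infected, starting from $\mu$. They satisfy (see \cite[Section 2.2]{MMT})
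\begin{equation}\label{eq:tau:trel}
\E_\mu(\tau_0)\le\trel/q.
\end{equation}

\subsection{$\cU$-bootstrap percolation}
In $\cU$-bootstrap percolation infections are permanent: $A_0=A$ and
\[A_{t+1}=A_t\cup\{x:x+X\subset A_t\text{ for some }X\in\cU\}.\]
We write $[A]=\bigcup_tA_t$ and call $A$ \emph{closed} if $[A]=A$. Let $\tbp=\min\{t:0\in A_t\}$ for $A\sim\mu$.

For $u\in S^{d-1}$ let $\bH_u=\{x\in\Z^d:\ip xu<0\}$. The direction $u$ is \emph{stable} if $\bH_u$ contains no rule, and $\cS$ is the set of stable directions. The family is \emph{critical} if $\cS$ meets every open hemisphere, but has empty interior in some hemisphere \cite{BSU,BBMS}.

\begin{defn}[Difficulties]\label{def:alpha}
For $u\in\cS$ let $\alpha(u)$ be the smallest size of a set $Z$ such that $[\bH_u\cup Z]\setminus\bH_u$ is infinite. Let $\bar\alpha(u)\ge\alpha(u)$ be the smallest size of a set $Z$ such that
\begin{equation}\label{eq:voracious}
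\liminf_{t\to\infty}t^{-(d-1)}\,|(\bH_u\cup Z)_t\setminus\bH_u|>0.
\end{equation}
For $u\notin\cS$ both are $0$. If $\cS$ is finite, set
\[\alpha=\min_{C}\max_{u\in C}\alpha(u),\qquad\bar\alpha=\min_{C}\max_{u\in C}\bar\alpha(u),\]
where $C$ runs over open hemispheres. Borrowing a term from \cite{GG}, we call $\cU$ \emph{voracious} if $\alpha=\bar\alpha$.
\end{defn}

For $d=2$ voracity is automatic, since unbounded growth adds at least one site at each step.

\subsection{Main results}
Say that a time scale $T$ has \emph{exponent} $\nu$ if $\log\log T/\log(1/q)\to\nu$ as $q\to0$, in probability if $T$ is random. In the plane the exponent of $\tbp$ is known for every critical family \cite{BDMS}. The KCM has the same exponent if $\cS$ is finite, by Hartarsky, Martinelli and Toninelli \cite{HMT}, and twice that exponent otherwise \cite{MMT,HMaT}. Even the logarithmic corrections are known \cite{HM,H}.

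For $d\ge3$, Balister, Bollob\'as, Morris and Smith \cite{BBMS,BBMS2} showed that critical bootstrap percolation is governed by an iterated exponential of $q^{-\Theta(1)}$. They raised the problem of treating general KCM, for which results like the planar ones were available only for the $r$-neighbour (Fredrickson--Andersen) rules \cite{MT,HMT2}; see \cite[Section 1.1]{BBMS}. We address this problem at the level of exponents. Our first result concerns finite stable sets.

\begin{mainthm}\label{th:1}
Let $\cU$ be a critical update family on $\Z^d$ with finitely many stable directions. Then $1\le\alpha\le\bar\alpha<\infty$ and, as $q\to0$,
\[\Omega\big(q^{-\alpha/(d-1)}\big)\le\log T\le O\big(q^{-\bar\alpha/(d-1)}\log^{2+1/(d-1)}(1/q)\big)\]
for $T\in\{\trel,\E_\mu(\tau_0)\}$ and, with high probability, for $T\in\{\tau_0,\tbp\}$. In particular, if $\cU$ is voracious, then all four time scales have exponent $\alpha/(d-1)$.
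\end{mainthm}

Thus, however hard the directions outside the best hemisphere are, they play no role. For $d=2$ we recover the bound of \cite{HMT}, including its power of the logarithm. Set $I_n(e)=\{e,2e,\dots,ne\}$.

\begin{rem}\label{rem:examples}
The following families have $\cS=\{\pm e_1,\dots,\pm e_d\}$ and are voracious.
\begin{enumerate}[label=(\roman*)]
\item Let $a_1\le\dots\le a_d<a_1+a_2$, and take as rules all subsets of size $a_d+1$ of $\bigcup_iI_{a_i}(e_i)\cup I_{a_i}(-e_i)$. One site next to $\bH_{e_d}$ infects its layer at linear speed, so $\alpha=\bar\alpha=1$. This includes the $2$-neighbour model. For $d=3$ the bootstrap percolation was analysed in \cite{Bla}.
\item Choose any integers $1\le k_u\le n$ for $u\in\{\pm e_1,\dots,\pm e_d\}$. Take as rules the sets $I_n(-u)\cup Y$, where $Y$ consists of $k_u$ non-zero sites of $[-n,n]^d\cap u^\perp$. Every rule has at least $k_u$ sites outside $\bH_u$, while $k_u$ consecutive sites next to $\bH_u$ infect their layer at linear speed. Hence $\alpha(u)=\bar\alpha(u)=k_u$ and the exponent is $\min_uk_u/(d-1)$.
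\end{enumerate}
\end{rem}

Our second result shows that the planar dichotomy itself does not extend. For integers $a\ge2b\ge2$ let $\cU_{a,b}$ be the family on $\Z^3$ with the following rules.
\begin{enumerate}[label=(\Roman*)]
\item The eight sets $I_b(\pm e_1)\cup I_b(\pm e_2)\cup I_b(\pm e_3)$.
\item The sets $I_a(-e_i)\cup Y$, where $i\in\{1,2,3\}$ and $Y$ is an $a$-run contained in
\[\{y\in[-2a,0]^3\setminus\{0\}:y_i=0\}.\]
\end{enumerate}
Here an \emph{$n$-run} is a set of $n$ consecutive sites on a line parallel to a coordinate axis.

\begin{mainthm}\label{th:2}
The family $\cU_{a,b}$ is critical. As $q\to0$, with high probability
\[\Omega\big(q^{-a/2}\big)\le\log\tbp\le O\big(q^{-a/2}\log^2(1/q)\big),\]
while
\[\Omega\big(q^{-a/2-b}/\log(1/q)\big)\le\log T\le O\big(q^{-a/2-b}\log^4(1/q)\big)\]
for $T\in\{\trel,\E_\mu(\tau_0)\}$ and, with high probability, for $T=\tau_0$.
\end{mainthm}

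The ratio of the two exponents is $1+2b/a$. Together with Theorem \ref{th:1} this gives the following.

\begin{cor}
For every rational $\theta\in[1,2]$ there is a critical family on $\Z^3$ whose KCM exponent is $\theta$ times its bootstrap percolation exponent.
\end{cor}

The mechanism behind both upper bounds is that of \cite{HMT}: a droplet advances in a hard direction by making an East-like excursion in easier ones. We implement it with a reversible token game, in the spirit of \cite{Ben,CDG}, and a Poincar\'e inequality from \cite{MT}. The lower bound in Theorem \ref{th:1} is a direct adaptation of the covering argument of \cite{BSU,BDMS}. The lower bound in Theorem \ref{th:2} follows the strategy of combinatorial bottlenecks developed in \cite{CDG,Mar,HMaT,HM}.

\subsection{Organisation of the paper}
Section \ref{sec:heur} describes the mechanisms informally. Section \ref{sec:prelim} collects the tools common to both theorems, two standard proofs being deferred to the Appendix. In Section \ref{sec:core} we construct a mobile droplet for an arbitrary finite stable set. The two theorems are proved in Sections \ref{sec:th1} and \ref{sec:th2}, and Section \ref{sec:open} lists what remains open.

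\section{Some heuristics behind Theorems \ref{th:1} and \ref{th:2}}\label{sec:heur}
Consider a voracious family. An infected polytope of diameter $\ell\approx q^{-\alpha/(d-1)}$ finds helping sets on its easy facets and can advance in some direction. In the KCM it covers a distance $n$ as a vacancy of the East model does, keeping about $\log_2n$ copies of itself at a time. It was observed in \cite{HMT} that polynomial distances are therefore almost free. The droplet can go and fetch the much rarer helping sets of a hard direction, and such excursions can be nested until all directions are available.

Two obstacles arise for $d\ge3$. First, the infected boundary of the polytope, which serves as a droplet in the plane, has $\ell^{d-1}\approx q^{-\alpha}$ sites. This is far too many. We keep only $O(\ell)$ sites, a bounded patch for each layer in each stable direction. Any other site of the polytope is infected when it is needed and healed straight afterwards. Second, there is no cyclic order in which to unlock the hard directions. We use Minkowski sums instead: sweeping the polytope along a vector $y$ makes all facets parallel to $y$ long, and long facets find helping sets of any size.

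For $\cU_{a,b}$ the droplet is a cube of side $\ell\approx q^{-a/2}$, which advances easily in the directions $e_1,e_2,e_3$. No bounded helping set lets it advance in direction $-e_3$, because the process on that face is itself a critical planar model, of difficulty $b$. The role of helping set is now played by a planar critical droplet, and the nearest one is at distance $\exp(q^{-b+o(1)})$. An excursion of this length requires $q^{-b+o(1)}$ simultaneous copies of the three-dimensional droplet, each of probability $\exp(-q^{-a/2+o(1)})$. This explains the exponent $a/2+b$. For the lower bound we show that on shorter scales a group of droplets cannot change its smallest coordinates by much, and so cannot travel without multiplying.

\section{Notation and preliminaries}\label{sec:prelim}
Distances are measured in the supremum norm, $B(x,r)$ is the closed ball, and $B(r)=B(0,r)$. Let $R$ be the largest norm of a site of a rule. When a subset of $\R^d$ is used as a set of sites, we mean its lattice points. Implicit constants depend only on $\cU$. In particular they do not depend on the large constant $w$ introduced later, and $q$ is small depending on $w$.

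\subsection{Bootstrap percolation}
Throughout this subsection we assume the following, for some integer $a\ge1$.

\begin{ass}\label{ass}
There is a finite set $\cT$ of rational stable directions, meeting every open hemisphere, such that $\alpha(u)\ge a$ for all $u\in\cT$.
\end{ass}

Every polytope with outer normals in $\cT$ is closed. So singletons are closed and finite sets have finite closure. Two sets are \emph{linked} if they are at distance at most $2R$, and a set is \emph{connected} if it is connected by steps of length at most $2R$. The closure of a connected set is connected, and a union of pairwise unlinked closed sets is closed. Hence the components of $[Y]$, for finite $Y$, are obtained as follows: partition $Y$ into singletons, and keep merging two classes whose closures are linked. In particular, each component is the closure of its intersection with $Y$.

A \emph{$k$-droplet} is a set $Y$ with $\diam Y\le3k$ such that $[Y]$ is connected and has diameter at least $k$. Stopping the merging when a closure first reaches diameter $k$ gives the usual lemma of \cite{AL}.

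\begin{lem}\label{lem:AL}
If $Y$ is finite and $[Y]$ has a component of diameter at least $k\ge2R$, then $Y$ contains a $k$-droplet.
\end{lem}

The next estimate is proved in the Appendix.

\begin{lem}\label{lem:droplet}
There are $c,C>0$ such that, for $k\ge C$, the probability that $A\cap B(x,3k)$ contains a $k$-droplet is at most $(Ck^{d-1}q^a)^{\lceil ck\rceil}$.
\end{lem}

\begin{prop}\label{prop:lower}
Let $L=\exp(c'q^{-a/(d-1)})$ with $c'>0$ small. With high probability $0\notin[A\cap B(L)]$ and $\min(\tbp,\tau_0)\ge\sqrt L$.
\end{prop}
\begin{proof}
Let $\lambda=\varepsilon q^{-a/(d-1)}$, where $C\varepsilon^{d-1}\le1/e$. Suppose that the origin lies in a component of $[A\cap B(L)]$ of diameter $D$. If $D<2C$, then $A$ meets $B(2C)$, which has probability $O(q)$. If $2C\le D<\lambda$, then $A\cap B(3k)$ contains a $k$-droplet for some $k\in[C,\lambda]$ which is a power of $2$. This has probability at most $\sum_kCk^{d-1}q^ae^{1-ck}=O(q^a)$. If $D\ge\lambda$, then $A\cap B(L)$ contains a $\lambda$-droplet, which has probability $O(L^de^{-c\lambda})=o(1)$.

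If $0\notin[A\cap B(L)]$, then $\tbp\ge L/R$. Moreover, the KCM started from $A\cap B(L)$ never leaves the closure of this set. By finite speed of propagation, with high probability it agrees at the origin with the KCM started from $A$ until time $\sqrt L$.
\end{proof}

\subsection{A token game}
Fix a region $\Lambda$ and a set $A$ of permanent infections. A \emph{play} is a finite sequence of finite sets $P_j\subset\Lambda\setminus A$, the \emph{tokens}. Two consecutive sets are either equal or differ at one site $x$ such that $x+X\subset(A\cap\Lambda)\cup P_j$ for some rule $X$. Since rules do not contain the origin, plays can be reversed.

Given scales $\ell$ and $M$, we define the \emph{weight} of $P$ by
\[\|P\|=|P|+\ell\cdot\min\{n:P\text{ is covered by $n$ balls of radius }M\}.\]
The second term will pay for locating the tokens in an exponentially large region.

\begin{defn}
For $B\subset\Lambda$, let $\cost_\Lambda(B\mid A)$ be the least $K\ge0$ such that, for each $x\in B\setminus A$, some play from $\varnothing$ to a set containing $x$ satisfies $|P_j|\le K$ for all $j$. Define $\wcost_\Lambda(B\mid A)$ in the same way with $\|P_j\|$ instead of $|P_j|$.
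\end{defn}

Note that the sites of $B$ are reached one at a time. Both costs are non-increasing in $A$ and $\Lambda$, and we omit $\Lambda$ when it is clear. If $\diam\Lambda=O(M)$, then $\wcost_\Lambda\le\cost_\Lambda+O(\ell)$.

\begin{lem}\label{lem:tokens}
The following hold for finite subsets of $\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item $\cost(B'\mid A)\le\cost(B\mid A)+\cost(B'\mid A\cup B)+\max_{X\in\cU}|X|$.
\item $\cost(B'\mid A)\le|B|+\max\{\cost(B\mid A),\cost(B'\mid A\cup B)\}$.
\item (East motion.) Suppose that $|G_j|\le g$ and $\cost(B_j\mid A\cup G_j)\le K$ for $0\le j\le n$, and that $\cost(G_{j+1}\mid A\cup G_j)\le K$ for $0\le j<n$, where $n\ge1$. Then
\[\cost\Big(\bigcup_jB_j\Bigm|A\cup G_0\Big)\le K+g(1+\lceil\log_2n\rceil).\]
\end{enumerate}
The same statements hold for $\wcost$, with weights in place of cardinalities.
\end{lem}
\begin{proof}
We only use that the size of a set is increasing, subadditive and translation invariant. Let $(P_j)$ be a play from $\varnothing$ reaching $y$ with sizes at most $K$, and let $P$ be any set of tokens. Follow the sets $P\cup P_j$, and then the sets $P\cup\{y\}\cup P_j$ in reverse order. This \emph{places} a token at $y$, leading from $P$ to $P\cup\{y\}$ with sizes at most $|P\cup\{y\}|+K$. The reverse play \emph{removes} it.

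For (a), follow a play which uses $A\cup B$. Before each move place tokens on the sites of $B\setminus A$ in the rule being used, and after the move remove them. For (b), place tokens on all of $B\setminus A$ and keep them. For (c), apply (b) to the middle set $G_j$ and use induction, which gives $\cost(G_{i+k}\mid A\cup G_i)\le K+g\lceil\log_2k\rceil$. One more application of (b) reaches $B_j$.
\end{proof}

By (a), a site infected within $t$ steps by the bootstrap percolation restricted to $\Lambda$ has cost $O(t)$. The next lemma expresses the hierarchical East motion of \cite{HMT} in this language.

\begin{lem}[Nested excursions]\label{lem:nest}
Let $Z_0\subset\R^d$ be a polytope and $Z_{j+1}=Z_j+[0,M_j]y_j$ for $0\le j<J=O(1)$, where $y_j\in\Z^d$ and the integers $M_j$ lie in $[2,2M]$. Let $F\subset Z_0\cap\Z^d$ be non-empty and $\Lambda\supset Z_J$. Suppose that for $z\in\Z^d$ and $0\le j<J$
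\[\cost(Z_0+z\mid A\cup(F+z))\le K,\qquad\cost(Z_j+z+[0,1]y_j\mid A\cup(Z_j+z))\le K,\]
whenever the set to be reached lies in $Z_J$. Then $\cost(Z_J\mid A\cup F)=O(K+|F|\log M)$.
\end{lem}
\begin{proof}
Let $K_j$ be the maximum of $\cost(Z_j+z\mid A\cup(F+z))$ over $z\in\Z^d$ with $Z_j+z\subset Z_J$. If $Z_{j+1}+z\subset Z_J$, set $G_n=F+z+ny_j$ and $B_n=Z_j+z+[n,n+1]y_j$ for $0\le n<M_j$. Then $G_{n+1}\subset B_n$, and $\cost(B_n\mid A\cup G_n)\le K_j+K+O(1)$ by Lemma \ref{lem:tokens}(a). Lemma \ref{lem:tokens}(c) gives $K_{j+1}\le K_j+K+O(|F|\log M)$, while $K_0\le K$.
\end{proof}

\subsection{Some KCM tools}
The following inequality is due to Martinelli and Toninelli \cite{MT}. A short proof is given in the Appendix.

\begin{lem}\label{lem:MT}
Let $v\in S^{d-1}$, let $\Delta\subset\bH_v$ be finite, and let $\cE$ be an event depending only on $A\cap\Delta$, with $(1+|\Delta|)\mu(\cE^c)\le1/4$. Write $\cE_x$ for its translate by $x$. Then every local $f$ satisfies
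\[\var(f)\le4\sum_x\mu(\1_{\cE_x}\var_x(f)).\]
\end{lem}

We deduce that it suffices to find a set $V$ which can be stored in few tokens and moved back and forth along a line.

\begin{prop}\label{prop:transport}
Fix a constant $C\ge1$, an unstable direction $v$ and $e\in\Z^d$ with $\ip ev<0$. Let $\log(1/q)\le\ell\le K\le M\le q^{-C}$. Let $V,\Lambda\subset\Z^d$ satisfy $V\cup(V+e)\subset\Lambda$, $\diam V\le CM$ and $|\Lambda|\le q^{-C\ell}$, and let the maximum of $\ip\cdot v$ over $\Lambda$ be attained in $V$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item with probability at least $q^{C\ell}$ we have $\wcost_V(V\mid A)\le K$;
\item with probability at least $1-q^{10C\ell}$ there is $G\subset V$ with $|G|\le K$ such that
\[\wcost_\Lambda(V\mid A\cup G),\quad\wcost_\Lambda(V+e\mid A\cup V),\quad\wcost_\Lambda(V\mid A\cup(V+e))\]
are all at most $K$.
\end{enumerate}
Then $\trel\le q^{-O(K)}$, and $\tbp\le q^{-O(\ell)}$ with high probability.
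\end{prop}
\begin{proof}
Let $X\subset\bH_v$ be a rule, let $p\in V$ maximise $\ip\cdot v$, and let $N=\lceil q^{-2C\ell}\rceil$. Set
\[\Delta=\bigcup_{y\in X}\bigcup_{n=0}^N(\Lambda+y-p+ne)\subset\bH_v,\]
so that $|\Delta|=O(q^{-3C\ell})$. Fix $y\in X$ and write $V_n=V+y-p+ne$, so that $y\in V_0$. There are $\Omega(N/M)$ disjoint sets among $V_0,\dots,V_N$. Hence, with probability $1-O(q^{8C\ell})$, the event in (i) holds for one of them, and the event in (ii) holds for every $V_n$ with $n\le N$, with some $G_n\subset V_n$.

In that case we first place tokens on $G_n$ for an index $n$ satisfying (i). By Lemma \ref{lem:tokens}(a), each of $G_n$ and $G_{n-1}$ has weighted cost $O(K)$ given $A$ and the other. So we can place $G_{n-1}$, remove $G_n\setminus G_{n-1}$, and repeat until only $G_0$ is left. From $G_0$ we reach $y$. Thus, for a suitable constant $C'$, the event $\cE=\{\wcost_\Delta(X\mid A)\le C'K\}$ satisfies the hypothesis of Lemma \ref{lem:MT}. On $\cE$ we also have $\tbp\le|\Delta|+1$.

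Let $A\in\cE$ with $0\notin A$. Placing $X$, adding the origin and removing $X$ gives a play from $\varnothing$ to $\{0\}$ of weight at most $C''K$. We may assume that it has no repetitions. Let $\cP$ be the family of subsets of $\Delta\cup\{0\}$ of weight at most $C''K$. Such a set is specified by $O(K/\ell)$ balls, with $q^{-O(\ell)}$ choices each, and then by $O(K)$ sites, with $q^{-O(1)}$ choices each. Hence $|\cP|\le q^{-O(K)}$. By Cauchy--Schwarz,
\[\big(f(A\cup\{0\})-f(A)\big)^2\le\frac{|\cP|}{q(1-q)}\sum_{P\in\cP}\1_{\{P\cap A=\varnothing\}}\sum_{z\in\Delta\cup\{0\}}\big(c_z\var_z(f)\big)(A\cup P).\]
The change of variables $A\mapsto A\cup P$ costs a factor at most $q^{-|P|}$. Therefore
\[\mu(\1_\cE\var_0(f))\le q^{-O(K)}\sum_{z\in\Delta\cup\{0\}}\mu(c_z\var_z(f)).\]
Summing over translates and applying Lemma \ref{lem:MT} gives $\var(f)\le q^{-O(K)}\cD(f)$.
\end{proof}

\section{The core of the proof}\label{sec:core}
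In this section $\cU$ is critical and $\cS$ is finite.

\subsection{Roadmap}
Our goal is a set $V$ to which Proposition \ref{prop:transport} applies. As in \cite{HMT} we call it the \emph{snail}. We first introduce polytopes whose boundary can be reached from their interior at bounded cost, given one small patch on each stable facet. The base case stores a polytope of diameter $O(\ell)$ in $O(\ell)$ tokens. The reduction step expands it to the snail by nested excursions. A few helping sets may be missing inside the snail, and we store those as tokens too.

\subsection{Setup}
\subsubsection{Fat polytopes and patches}
Let $\cX$ consist of $e_1,\dots,e_d$ and all sites of all rules. Whether $u$ is stable depends only on the signs of $\ip xu$ for $x\in\cX$. Hence for $u\in\cS$ the set $\cX\cap u^\perp$ spans $u^\perp$, since otherwise $u$ could be perturbed within $\cS$. In particular stable directions are rational. Define the Minkowski sums
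\[\Pi_0=\sum_{x\in\cX}[-2x,2x],\qquad Q_u=\sum_{x\in\cX\cap u^\perp}[-x,x]\quad(u\in\cS).\]
A polytope is \emph{fat} if it is the sum of $\Pi_0$ and a convex polytope. This notion replaces the quasi-stable directions of \cite{BSU}. A \emph{$u$-layer} is a hyperplane orthogonal to $u$ which meets $\Z^d$. A \emph{$u$-patch} is a real translate of $Q_u$ contained in a $u$-layer. We write $\partial_v\Pi$ for the face of $\Pi$ maximising $\ip\cdot v$, and $\ri$ for the relative interior.

If $\Pi$ is fat, $p\in\partial_v\Pi$, $x\in\cX$ and $\ip xv<0$, then $p+2x\in\Pi$. Consequently,
\begin{equation}\label{eq:faces}
\text{the smallest face containing $p+x$ strictly contains the smallest face containing $p$.}
\end{equation}
The same holds for translates of $Q_u$ when $x\in\cX\cap u^\perp$.

\begin{lem}\label{lem:fat}
Let $\Pi$ be fat. The following bounds hold uniformly in $\Pi$.
\begin{enumerate}[label=(\alph*)]
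\item $\cost_\Pi\big(\Pi\bigm|\ri\Pi\cup\bigcup_{u\in\cS}\ri\partial_u\Pi\big)=O(1)$.
\item If $u\in\cS$ and $Q\subset\ri\partial_u\Pi$ is a $u$-patch, then $\cost_\Pi(\ri\partial_u\Pi\mid\ri\Pi\cup Q)=O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $p\in\Pi$ be a site outside the given set and let $\Gamma$ be the smallest face containing it. Either $\Gamma$ is a facet with unstable normal, or $\Gamma=\partial_v\Pi$ for infinitely many $v$. In both cases $\Gamma=\partial_v\Pi$ for some unstable $v$. If $X\subset\bH_v$ is a rule, then by \eqref{eq:faces} all sites of $p+X$ lie in relative interiors of faces of larger dimension. So $\Pi$ is infected in at most $d$ steps.

(b) Call a patch \emph{admissible} if it lies in $\ri\partial_u\Pi$. Let $Q'$ be admissible and let $p$ be a site of its relative boundary, say $p\in\partial_vQ'$ with $v\in u^\perp\setminus\{0\}$. The direction of $u+\varepsilon v$ is unstable for small $\varepsilon>0$. So there is a rule $X$ such that each $x\in X$ satisfies either $\ip xu<0$, or $\ip xu=0$ and $\ip xv<0$. By \eqref{eq:faces}, in the first case $p+x\in\ri\Pi$. In the second case $p+x$ lies in the relative interior of a larger face of $Q'$ than $p$ does. Hence $\ri\Pi\cup\ri Q'$ infects $Q'$ using only sites of $Q'$.

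Every patch $Q''$ sufficiently close to $Q'$ in the same layer satisfies
\[\ri Q'\cap\Z^d\subset Q''\cap\Z^d\subset Q'\cap\Z^d.\]
So we can pass between $Q''$ and $Q'$, in either direction, by legal moves inside $Q'$. The positions of admissible patches form a convex set. Therefore every admissible patch can be reached from $Q$ with $O(1)$ tokens.

Finally, $\partial_u\Pi_0$ is a translate of $2Q_u$, so $\partial_u\Pi=Q_u+\Gamma$ for a polytope $\Gamma$ of dimension $d-1$. Then $\ri\partial_u\Pi=Q_u+\ri\Gamma$, which is covered by admissible patches.
\end{proof}

Applying (b) to a large dilate of $\Pi_0$, we see that $\bH_u\cup Q_u$ infects in bounded time the translates of $Q_u$ by a symmetric generating set of $\Z^d\cap u^\perp$. Thus $Q_u$ satisfies \eqref{eq:voracious}, and $\bar\alpha(u)<\infty$. Since $\cU$ is critical, $1\le\alpha\le\bar\alpha<\infty$.

\subsubsection{The snail}
Call $u\in\cS$ \emph{easy} if $\bar\alpha(u)\le\bar\alpha$, and \emph{hard} otherwise.

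\begin{lem}\label{lem:order}
There are $y_0,\dots,y_{J-1}\in\Z^d\setminus\{0\}$ such that:
\begin{enumerate}[label=(\alph*)]
\item if $u$ is hard and $\ip u{y_j}>0$, then $u\perp y_i$ for some $i<j$;
\item every $u\in\cS$ is orthogonal to some $y_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cS_j$ be the set of hard directions orthogonal to none of $y_0,\dots,y_{j-1}$. Condition (a) asks that $y_j$ belong to the rational cone $C_j=\{y:\ip yu\le0\text{ for all }u\in\cS_j\}$. By the definition of $\bar\alpha$ we have $C_0\ne\{0\}$, so we can choose $y_0$. If $j\ge1$ and $\cS_j\ne\varnothing$, then $C_j\ne\R^d$ and $y_{j-1}$ is interior to $C_j$. As $d\ge2$, the boundary of $C_j$ contains a non-zero lattice vector. Taking it as $y_j$ gives $\cS_{j+1}\subsetneq\cS_j$. Once $\cS_j=\varnothing$ the choice is free, and we add vectors until (b) holds.
\end{proof}

For each easy $u$ fix a set $Z_u$, disjoint from $\bH_u$, of size at most $\bar\alpha$ and satisfying \eqref{eq:voracious}. Fix an integer $h\ge1$ such that $\ip zu\le h$ for all easy $u$ and $z\in Z_u$. With $C_1$ large depending on $\cU$, and $w$ large depending on $C_1$, set
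\[t=\lceil q^{-\bar\alpha/(d-1)}\rceil,\qquad\ell=\lceil wt\log^{1/(d-1)}(1/q)\rceil,\qquad M=\lceil q^{-C_1}\rceil.\]
The snail $V$ is defined by
\[Z_0=\ell\Pi_0,\qquad Z_{j+1}=Z_j+[0,M]y_j,\qquad V=Z_J+[-h,h]^d.\]

\subsubsection{Good events}
For each easy $u$, tile every $u$-layer by $(d-1)$-dimensional cubes of side $\delta\ell$, called \emph{cells}. The \emph{prism} of a cell $\Gamma$ is $\Gamma+[0,h]u$. The constant $\delta=\delta(\cU)>0$ is chosen so small that the following holds. Whenever the $u$-facet of a real translate of $Z_0$ lies in a layer, its relative interior contains a cell such that all sites strictly below the layer and within distance $R$ of the prism are interior to that translate.

Run the bootstrap percolation inside a prism, starting from the sites of $A$ in it and regarding the half-space strictly below it as infected. The cell is \emph{sound} if some patch in it is infected within $t$ steps, and \emph{defective} otherwise. Let $\widehat A$ be obtained from $A$ by adding one patch in each defective cell contained in $V$.

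Let $\cL$ be the following event. For every $u\in\cS$, every $y_i\perp u$ and every $u$-patch $Q\subset V+[-1,1]^d$, at least one of the patches $Q+ny_i$ with $0\le n\le M$ is contained in $A$.

\begin{lem}\label{lem:good}
We have $\mu(\cL^c)\le e^{-\ell^2}$. The snail contains a defective cell with probability $o(1)$, and more than $\ell$ of them with probability at most $q^{\Omega(w\ell)}$.
\end{lem}
\begin{proof}
The event $\cL$ concerns $q^{-O(1)}$ sequences of lattice sets, each containing $\Omega(M)$ disjoint sets of bounded size. This gives the first bound if $C_1$ is large.

Let $u$ be easy. By \eqref{eq:voracious}, $\bH_u\cup Z_u$ infects $\Omega(t^{d-1})$ sites $x\notin\bH_u$ within $t$ steps. For each of them $\bH_u\cup(Z_u-x)$ infects the origin within $t$ steps, because $\bH_u-x\subset\bH_u$. A positive proportion of the sets $Z_u-x$ are pairwise disjoint, and $t^{d-1}q^{\bar\alpha}\ge1$. So with probability $\Omega(1)$ the origin is infected within $t$ steps by $\bH_u\cup(A\cap\{\ip\cdot u\le h\})$. By the Harris inequality \cite{Har}, the same holds for all of $Q_u$.

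Since $u$ is stable, this growth stays at height at most $h$, and the event involves only sites within distance $Rt$ of $Q_u$. A cell therefore offers $\Omega((\ell/t)^{d-1})$ independent trials, and is defective with probability at most $q^{\Omega(w)}$. The snail contains $q^{-O(1)}$ cells. Among any $\ell$ cells there are $\Omega(\ell)$ with the same direction and disjoint prisms. Union bounds conclude the proof.
\end{proof}

\subsection{Key step}
\begin{thm}\label{th:key}
There is a deterministic set $F\subset V$ with $|F|=O(\ell)$ such that on $\cL$:
\begin{enumerate}[label=(\alph*)]
\item $\cost_V(V\mid\widehat A\cup F)=O(\ell\log M)$;
\item for $e\in\{\pm e_1,\dots,\pm e_d\}$, both $\cost(V+e\mid A\cup V)$ and $\cost(V\mid A\cup(V+e))$ are $O(1)$ in the region $V+[0,1]e$.
\end{enumerate}
\end{thm}

\subsection{Base case}
\begin{prop}\label{prop:base}
There is $F\subset Z_0$ with $|F|=O(\ell)$ and $\cost_{Z_0}(Z_0\mid F)=O(\ell)$.
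\end{prop}
\begin{proof}
The polytopes $s\Pi_0$, $s\in[1,\ell]$, are fat and nested. Their facet normals are rational, so they acquire new sites at only $O(\ell)$ values of $s$. Let $F$ consist of $\Pi_0$ and, for each such $s$ and each $u\in\cS$ for which $\partial_u(s\Pi_0)$ lies in a layer, one patch in $\ri\partial_u(s\Pi_0)$. All sites interior to $s\Pi_0$ have appeared before $s$. So by Lemmas \ref{lem:fat} and \ref{lem:tokens}(a), each of these values of $s$ adds $O(1)$ to the cost.
\end{proof}

\subsection{Reduction step}
All polytopes below are sums of segments parallel to vectors of $\cX\cup\{y_0,\dots,y_{J-1}\}$. Their facet normals therefore belong to a fixed finite set of rational directions.

\begin{lem}[Moving by one step]\label{lem:step}
Let $\Pi$ be such a fat polytope and let $y\in\Z^d$ have bounded norm. Suppose that, whenever $u\in\cS$, $\ip uy>0$, $s\in(0,1]$ and $\partial_u(\Pi+sy)$ lies in a layer, the relative interior of this facet contains a patch of cost at most $K$ given $A'\cup\ri(\Pi+sy)$. Then
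\[\cost(\Pi+[0,1]y\mid A'\cup\Pi)=O(K+1).\]
\end{lem}
\begin{proof}
As $s$ increases, $\Pi+sy$ acquires new sites at $O(1)$ values of $s$. At such a value, the sites in its interior have appeared earlier. So have those in the relative interior of a facet whose normal satisfies $\ip uy\le0$. Now apply the hypothesis and Lemmas \ref{lem:fat} and \ref{lem:tokens}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:key}]
Suppose that a polytope contained in $V+[-1,1]^d$ is the sum of a fat polytope and $[0,M]y_i$, where $y_i\perp u$, and that its $u$-facet lies in a layer. Then the relative interior of this facet contains all patches $Q+ny_i$, $0\le n\le M$, for some $Q$. On $\cL$ one of them is infected. We call such a facet \emph{long}.

By Lemma \ref{lem:order}(b), all stable facets of translates of $V$ are long when they lie in layers. So Lemma \ref{lem:step} with $K=0$ gives (b). In the same way, $2dh$ unit sweeps give $\cost_V(V\mid A\cup Z_J)=O(1)$.

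It remains to reach $Z_J$. We apply Lemma \ref{lem:nest} to $\widehat A$ in the region $V$, with $K=O(\ell)$. Its first hypothesis is Proposition \ref{prop:base}. For the second we use Lemma \ref{lem:step} with $\Pi=Z_j+z$ and $y=y_j$. Let $u\in\cS$ satisfy $\ip u{y_j}>0$, and let $\partial_u(\Pi+sy_j)$ lie in a layer.

If $u$ is hard, this facet is long by Lemma \ref{lem:order}(a). If $u$ is easy, note that $\Pi+sy_j$ contains a translate of $Z_0$ whose $u$-facet lies in the same layer. Take the cell provided by the choice of $\delta$. If it is defective, it contains a patch of $\widehat A$. If it is sound, it contains a patch infected within $t$ steps by $A\cup\ri(\Pi+sy_j)$, through sites of its prism, which lies in $V$. That patch has cost $O(t)=O(\ell)$.

Lemma \ref{lem:nest} now gives $\cost_V(Z_J\mid\widehat A\cup F)=O(\ell\log M)$, and (a) follows from Lemma \ref{lem:tokens}(a).
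\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{sec:th1}
The set $\cT=\{u\in\cS:\alpha(u)\ge\alpha\}$ satisfies Assumption \ref{ass} with $a=\alpha$. The lower bounds follow from Proposition \ref{prop:lower} and \eqref{eq:tau:trel}.

For the upper bounds, choose an unstable $v$ and $e\in\{\pm e_1,\dots,\pm e_d\}$ with $\ip ev<0$. We apply Proposition \ref{prop:transport} to the snail $V$, with $\Lambda=V+[0,1]e$ and $K=O(\ell\log(1/q))$. The geometric conditions hold because the vertices of $V$ are lattice points.

By the Harris inequality and Lemma \ref{lem:good}, with probability at least $q^{|F|}/2=q^{O(\ell)}$ we have $F\subset A$, $\widehat A=A$ and $\cL$ simultaneously. Then (i) holds by Theorem \ref{th:key}(a). With probability $1-q^{\Omega(w\ell)}$, the event $\cL$ occurs and $G=F\cup(\widehat A\setminus A)$ has $O(\ell)$ sites. Then the event in (ii) holds by Theorem \ref{th:key}. The constant $C$ does not depend on $w$, so the probability is large enough if $w$ is large.

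We obtain $\log\trel=O(\ell\log^2(1/q))$, and $\log\tbp=O(\ell\log(1/q))$ with high probability. The bounds on $\tau_0$ follow from \eqref{eq:tau:trel} and Markov's inequality.\qed

\section{Proof of Theorem \ref{th:2}}\label{sec:th2}
In this section $\cU=\cU_{a,b}$. A rule of type (II) has only non-positive coordinates and contains an $a$-run in each coordinate plane. Hence, for any $i,j\in\{1,2,3\}$,
\begin{equation}\label{eq:planes}
\text{every rule has at least $2b$ sites with $y_j=0$, and at least $b$ of them have $y_i\le0$.}
\end{equation}
In particular the six directions $\pm e_j$ are stable. The open octants are unstable by (I), so $\cU$ is critical.

Let $u=\pm e_j$, and let $Z$ be a set of fewer than $a$ sites outside $\bH_u$. The product $Z^\times$ of the three coordinate projections of $Z$ contains no $a$-run. So, starting from $\bH_u\cup Z^\times$, no rule of type (II) applies outside $\bH_u$. If a rule of type (I) applies at $x\notin\bH_u$, then both axis-parallel lines through $x$ orthogonal to $e_j$ meet $Z^\times$, and thus $x\in Z^\times$. Therefore $\bH_u\cup Z^\times$ is closed and $\alpha(u)\ge a$. Assumption \ref{ass} holds, and Proposition \ref{prop:lower} gives the lower bound on $\tbp$.

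\subsection{Upper bounds}
With $w$ a large constant, set
\[\ell=\lceil wq^{-a/2}\log(1/q)\rceil,\quad\ell'=\lceil wq^{-b}\log(1/q)\rceil\le\ell,\quad M=\lceil q^{-2a}\rceil,\quad W=\lceil q^{-C_2\ell'}\rceil,\]
where $C_2$ is large depending only on $\cU$. We will apply Proposition \ref{prop:transport} with
\[V=[0,M]^3,\qquad\Lambda=[0,W+M]\times[0,M]\times[0,M+1],\qquad e=e_3,\qquad v=-(1,1,1)/\sqrt3.\]

\subsubsection{The environment}
Tile every lattice plane orthogonal to an axis by squares of side $\lfloor\ell/20\rfloor$. Tile every lattice line parallel to an axis by segments of length $\lfloor\ell'/20\rfloor$. These are the cells. A square is defective if it contains no infected $a$-run, and a segment is defective if it contains no infected $b$-run. Let $\widehat A$ be $A$ with one such run added in each defective cell.

A cell is defective with probability at most $q^{\Omega(w)}$, and cells of the same orientation are disjoint. Since $|\Lambda|\le q^{-O(\ell)}$, with probability $1-q^{\Omega(w\ell)}$
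\begin{equation}\label{eq:few}
\text{every ball $B(x,M)$ with $x\in\Lambda$ meets at most $\ell$ defective cells.}
\end{equation}
We assume this below. Call a set \emph{$n$-dense} if it has an $a$-run in each axis-parallel lattice square of side $n/5$ in $\Lambda$, and a $b$-run in each such segment of length $n/5$. Then $\widehat A$ is $\ell$-dense and, by \eqref{eq:few}, $A$ is $M$-dense.

\subsubsection{The easy directions}
The rules of type (I) give the following \emph{line move}. Let $S$ be a lattice segment parallel to an axis and containing an infected $b$-run. Let $e_i,e_j$ be the other two axes, and suppose that $S+I_b(\pm e_i)$ and $S+I_b(\pm e_j)$ are infected for some choice of the two signs. Then the run can slide along $S$ in both directions, so $S$ has cost at most $b+1$.

\begin{lem}\label{lem:face}
Let $n\ge\ell$, let $A'$ be $n$-dense, and let $Z$ be a lattice box with sides in $[n,M]$ such that $Z+[0,1]e_i\subset\Lambda$. Then $\cost(Z+e_i\mid A'\cup Z)=O(\log M)$ in the region $Z+[0,1]e_i$.
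\end{lem}
\begin{proof}
Identify the new layer with $\Gamma=[0,n_1]\times[0,n_2]$, and write $\Sigma(x,y)=(x,y)+[0,a-1]^2$. There is an infected $a$-run in $[0,n/5]^2$. If $(x_0,y_0)$ is its larger endpoint, rules of type (II) infect $\Sigma(x_0,y_0)$ in one step. Likewise, within $\Gamma$, the square $\Sigma(x,y)$ infects $\Sigma(x+1,y)$ and $\Sigma(x,y+1)$ in one step. By East motion along a monotone path, $[x,n_1]\times[y,n_2]$ has cost $O(\log M)$ given $Z\cup\Sigma(x,y)$.

Let $x,y\le n/5$. If $x\ge1$, the segment $\{x-1\}\times[y,n_2]$ contains an infected $b$-run. By the line move and Lemma \ref{lem:tokens}(a), $\Sigma(x-1,y)$ has cost $O(\log M)$ given $A'\cup Z\cup\Sigma(x,y)$. The same holds for $\Sigma(x,y-1)$ if $y\ge1$. A second East motion therefore leads from $\Sigma(x_0,y_0)$ to $\Sigma(0,0)$, and then to all of $\Gamma$, at cost $O(\log M)$.
\end{proof}

Let $F$ be the set of sites of $[0,\ell]^3$ with at most one coordinate larger than $a-1$, so that $|F|=O(\ell)$. The rules $I_a(-e_i)\cup I_a(-e_j)$ infect $[0,\ell]^3$ from $F$ in at most $3\ell$ steps. Apply Lemma \ref{lem:nest} with sweeps of length $M-\ell$ along $e_1,e_2,e_3$, using Lemma \ref{lem:face} for $\widehat A$. For each lattice translate $V+z\subset\Lambda$ we get
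\begin{equation}\label{eq:store}
\cost_{V+z}(V+z\mid A\cup G_z)=O(\ell\log M),\qquad G_z=(F+z)\cup\big((\widehat A\setminus A)\cap(V+z)\big),
\end{equation}
and $|G_z|=O(\ell)$. Lemma \ref{lem:face} for $A$ gives
\begin{equation}\label{eq:forward}
\cost(V+z+e_i\mid A\cup(V+z))=O(\log M)
\end{equation}
whenever both cubes lie in $\Lambda$.

The cost bound in \eqref{eq:store} does not use \eqref{eq:few}. By the Harris inequality, with probability $q^{O(\ell)}$ we have $F\subset A$ and no defective cell meets $V$. So hypothesis (i) of Proposition \ref{prop:transport} holds.

\subsubsection{The hard direction}
It remains to reach $V$ from $V+e_3$. Let $\Lambda^+=\Lambda\cap\{x_3\ge1\}$. By \eqref{eq:store}, \eqref{eq:forward} and East motion along the sets $G_{e_3+ne_1}$, $0\le n\le W$,
\begin{equation}\label{eq:tube}
\wcost_\Lambda(\Lambda^+\mid A\cup(V+e_3))=O(\ell\log W).
\end{equation}

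Now regard $\Lambda^+$ as infected and work in the plane $x_3=0$. Let $V'_n=[0,M]^2+ne_1$. Let $F'$ be the set of sites of $[0,\ell']^2$ with a coordinate smaller than $b$. Rules of type (I) infect $[0,\ell']^2$ from $F'$ in at most $2\ell'$ steps. Every segment of length $\ell'$ contains a $b$-run of $\widehat A$. So Lemma \ref{lem:nest} and the line move give
\[\cost(V'_n\mid A\cup\Lambda^+\cup G'_n)=O(\ell\log M),\qquad G'_n=(F'+ne_1)\cup\big((\widehat A\setminus A)\cap V'_n\big),\]
with $|G'_n|=O(\ell)$ and all tokens in $V'_n$. As $A$ is $M$-dense, the line move also reaches $V'_{n-1}$ from $A\cup\Lambda^+\cup V'_n$ at cost $O(1)$.

The event that $F'+ne_1\subset A$ and no defective cell meets $V'_n$ has probability at least $q^{O(\ell')}$. These events are independent for $n\in3M\Z$. Hence, if $C_2$ is large, with probability at least $1-\exp(-q^{-\ell'})$ there is $n\in[1,W]$ with $G'_n\subset A$. East motion from $G'_n$ back to $G'_0$ yields
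\[\wcost_\Lambda(V'_0\mid A\cup\Lambda^+)=O(\ell\log W).\]
With \eqref{eq:tube} and Lemma \ref{lem:tokens}(a), this gives $\wcost_\Lambda(V\mid A\cup(V+e_3))=O(\ell\log W)$.

For large $w$, Proposition \ref{prop:transport} therefore applies with $K=O(\ell\ell'\log(1/q))$. Together with \eqref{eq:tau:trel}, it gives all the upper bounds of Theorem \ref{th:2}.

\subsection{Lower bound}
For a small constant $\varepsilon>0$ set
\[\lambda=\lfloor\varepsilon q^{-a/2}\rfloor,\quad m=\lfloor\varepsilon q^{-b}\rfloor\le\lambda,\quad H=\lambda^4,\quad L_0=10H,\quad L_k=100kL_{k-1}.\]
Let $n$ be the largest integer with $L_n\le e^{\eta m}$, where $\eta>0$ is a small constant. Then $n\le m$ and $n=\Omega(m/\log m)$. We now take $\Lambda=B(2L_n)$. From here on, \emph{droplet} means a $\lambda$-droplet contained in the current configuration.

\subsubsection{Barriers}
For $i\in\{1,2,3\}$ and $z\in\Z$ consider the half-space $\bH=\{x_i\ge z\}$. For $Y$ disjoint from $\bH$ set $[Y]_\bH=[Y\cup\bH]\setminus\bH$. By \eqref{eq:planes}, for every $j$, each new site of $[Y]_\bH$ shares its $j$-th coordinate with an earlier site of $[Y]_\bH$ within distance $R$. So $[Y]_\bH$ lies in the bounding box of $Y$, as does $[Y]$, and it is connected if $Y$ is. Define \emph{assisted $k$-droplets} using $[\cdot]_\bH$ in place of $[\cdot]$. Lemma \ref{lem:AL} holds for them with the same proof.

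\begin{defn}
The integer $z$ is an \emph{$i$-barrier} if $A\cap\Lambda\cap\{z-4\lambda\le x_i<z\}$ contains no assisted $m$-droplet. A configuration is \emph{regular} if, for each $i$, any $H$ consecutive integers include an $i$-barrier.
\end{defn}

\begin{lem}\label{lem:barrier}
A configuration is regular with probability $1-e^{-\Omega(\lambda^3)}$.
\end{lem}
\begin{proof}
Fix $i$, $z$ and a site $x$, and suppose that $x$ belongs to an assisted $m$-droplet $Y\subset A$. Then $[Y]_\bH\subset B(x,3m)$. For some $j$, it crosses $\Omega(m)$ consecutive slabs, each made of $s=4bR$ lattice planes orthogonal to $e_j$. We claim that each of these slabs contains a subset of $A\cap B(x,3m)$ of diameter at most $s$ which
\begin{itemize}
\item either has $2b$ sites,
\item or has $b$ sites and lies within distance $2R$ of $\bH$, this case being allowed only if $j\ne i$.
\end{itemize}
If the slab contains a site of $[Y]_\bH\setminus Y$, apply \eqref{eq:planes} to the first such site to be infected. Otherwise a self-avoiding path crossing the slab has $2b$ consecutive sites in it, all in $Y$.

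For a given slab this event has probability $O(m^2q^{2b}+mq^b)=O(\varepsilon)\le1/e$, and different slabs are independent. There are $O(m)$ choices for the family of slabs. So $x$ belongs to an assisted $m$-droplet with probability $e^{-\Omega(m)}$.

If $\eta$ is small, it follows that each $z$ is an $i$-barrier with probability at least $1/2$. These events are independent for values of $z$ at distance at least $4\lambda$, and are certain when $|z|>3L_n$. A union bound over intervals of length $H=\lambda^4$ completes the proof.
\end{proof}

\subsubsection{A conservation law}
A \emph{regular path} is a finite sequence of regular configurations $A^0,A^1,\dots\subset\Lambda$ in which consecutive terms differ at one site $y$, the change being legal whenever $B(y,R)\subset\Lambda$. Subpaths and reversals of regular paths are regular.

\begin{lem}\label{lem:screen}
Let $r\ge3\lambda$, $Q=B(x,r)$ and $Q^+=B(x,r+3\lambda)\subset\Lambda$. Consider a regular path along which $S=Q^+\setminus B(x,r-3\lambda)$ never contains a droplet. Then for any two times $s,t$:
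\begin{enumerate}[label=(\alph*)]
\item $A^t\cap Q\subset[A^s\cap Q^+]$;
\item if $Q\cap\{y:y_i<z\}$ contains a droplet at time $t$, then $Q^+\cap\{y:y_i<z+H\}$ contains one at time $s$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $S'=Q\setminus B(x,r-R)$. We first show that $[A^t\cap S]\cap S'$ does not depend on $t$. A change at a site $y$ with $B(y,R)\subset S$ does not alter $[A^t\cap S]$. Consider a change at any other $y\in S$, and take the larger of the two closures. By Lemma \ref{lem:AL}, its component containing $y$ has diameter less than $\lambda$, and so misses $S'$. Its other components are contained in the smaller closure. This proves the claim.

In particular $A^t\cap S'\subset[A^s\cap Q^+]$ for all $t$. Changes in $Q\setminus S'$ are legal and use only sites of $Q$. So (a) follows by induction on $|t-s|$.

(b) Let $Y$ be the droplet at time $t$. Let $z'\in[z,z+H]$ be an $i$-barrier at time $s$, and let $\bH=\{y:y_i\ge z'\}$. By (a), $[Y]\subset[(A^s\cap Q^+)\setminus\bH]_\bH$. So $(A^s\cap Q^+)\setminus\bH$ contains an assisted $\lambda$-droplet $Y'$. It contains an assisted $m$-droplet, so by the definition of a barrier $Y'$ is at distance more than $R$ from $\bH$. Then $[Y']_\bH=[Y']$, and $Y'$ is the required droplet.
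\end{proof}

\subsubsection{The bottleneck}
\begin{prop}\label{prop:bottleneck}
Let $k\ge0$ and $B(x,L_k)\subset\Lambda$. Consider a regular path along which $B(x,L_k)$ initially contains no droplet and never contains $k+1$ disjoint droplets. Then $x$ never belongs to a droplet.
\end{prop}
\begin{proof}
The case $k=0$ is clear. Let $k\ge1$, assume the statement for $k-1$, write $L=L_{k-1}$, and take $x$ as the origin of coordinates. Suppose that $x$ belongs to a droplet at some time. Reversing the path from that time, we obtain a regular path which starts with a droplet containing $x$ and ends with no droplet in $B(L_k)$.

Consider the $k+1$ annuli $B(r+30L)\setminus B(r)$ with $r=(1+31j)L$, $0\le j\le k$. Droplets meeting different annuli are disjoint and lie in $B(L_k)$. So at time $0$ one of the annuli meets no droplet, and we fix the corresponding $r$.

Let $t$ be the first time at which no droplet meets $B(r+10L)$. Before time $t$, the set $B(L_k)\setminus B(r+11L)$ contains at most $k-1$ disjoint droplets. This is also true at time $t$, since the last step removes an infection. By the induction hypothesis, no site of $B(r+29L)\setminus B(r+12L)$ belongs to a droplet during $[0,t]$. Hence Lemma \ref{lem:screen} applies on $[0,t]$ with $Q=B(r+20L)$. Note that
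\begin{equation}\label{eq:first}
\text{at time $0$ there are droplets in $Q^+$, and all of them lie in $B(r)$.}
\end{equation}

Let $s<t$ be the last time before $t$ at which some droplet $Y$ meets $B(r+5L)$. The next step legally removes a site $y\in Y$, so $Y\subset[A^{s+1}\cap B(y,3\lambda)]$. By Lemma \ref{lem:AL}, $B(y,3\lambda)$ contains a droplet at time $s+1$, and this droplet misses $B(r+5L)$. Thus the norm of $y$ is within $3\lambda$ of $r+5L$.

The ball $B(y,L)$ contains no droplet at time $t$, while $y$ belongs to a droplet at time $s$. By the induction hypothesis for the path from $t$ back to $s$, at some time $s'\in[s,t]$ this ball contains $k$ disjoint droplets. Every other droplet in $B(L_k)$ must then meet one of them. Hence
\begin{equation}\label{eq:second}
\text{at time $s'$ there are droplets in $Q^+$, and all of them lie in $B(y,2L)$.}
\end{equation}

The cubes $B(r)$ and $B(y,2L)$ lie in $Q$, and are separated in some coordinate by a gap larger than $L\ge10H$. Apply Lemma \ref{lem:screen}(b) to a droplet in the cube on the lower side of this gap. The conclusion contradicts \eqref{eq:first} or \eqref{eq:second}.
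\end{proof}

\subsubsection{Conclusion}
Call a configuration \emph{bad} if it is not regular or if $\Lambda$ contains $n+1$ disjoint droplets. For small $\varepsilon$ and $\eta$, Lemma \ref{lem:droplet} shows that $\Lambda$ contains a droplet with probability $e^{-\Omega(\lambda)}$. By the van den Berg--Kesten inequality \cite{BK} and Lemma \ref{lem:barrier}, there is $c>0$ such that $\mu(\mathrm{bad})\le e^{-c\lambda n}$.

Let $t_*=e^{c\lambda n/2}$. The KCM is stationary, and updates in $\Lambda$ are attempted at rate $|\Lambda|$. So it visits a bad configuration before time $t_*$ with probability at most $(1+t_*|\Lambda|)\mu(\mathrm{bad})=o(1)$. Moreover, with high probability the initial configuration has no droplet in $\Lambda$ and, by Proposition \ref{prop:lower}, satisfies $0\notin[A\cap B(6\lambda)]$.

On these events the trajectory in $\Lambda$ up to time $t_*$ is a regular path. By Proposition \ref{prop:bottleneck}, no droplet meets $B(6\lambda)$ along it. Lemma \ref{lem:screen}(a) with $r=3\lambda$ then shows that the origin stays healthy. Thus $\tau_0\ge t_*$ with high probability, and
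\[\log t_*=\Omega(\lambda m/\log m)=\Omega\big(q^{-a/2-b}/\log(1/q)\big).\]
With \eqref{eq:tau:trel}, this completes the proof of Theorem \ref{th:2}.\qed

\section{Open problems}\label{sec:open}
Theorem \ref{th:1} does not determine the exponent when $\alpha<\bar\alpha$, which can happen if the smallest helping sets generate only lines. Bootstrap percolation exponents are in general uncomputable for $d\ge3$ (see the introduction of \cite{BBMS}), so a formula may be too much to hope for. One can still ask whether a finite stable set always forces the KCM and bootstrap percolation to have the same exponent.

Theorem \ref{th:2} concerns particular families, but it suggests a general rule for models whose time scales are single exponentials. Suppose that critical droplets have probability $\exp(-q^{-\gamma+o(1)})$. Suppose also that the shortest excursions allowing them to move back and forth along some line have length $\exp(q^{-\beta+o(1)})$. Then we expect the KCM exponent to be
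\[\gamma+\min(\beta,\gamma).\]
In the plane only $\beta=0$ and $\beta=\infty$ occur, which accounts for the two planar classes. Making this rule precise and proving it for general families remains open.

Finally, we have not tried to optimise the powers of $\log(1/q)$ for $d\ge3$. It would be interesting to obtain, for voracious families, a classification as precise as that of \cite{HM,H}.

\appendix
\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:droplet}]
Choose $\xi_u>0$ with $\sum_{u\in\cT}\xi_uu=0$. For finite non-empty $Y$ set
\[\sigma_Y(u)=\max_{y\in Y}\ip yu,\qquad D(Y)=\{x\in\Z^d:\ip xu\le\sigma_Y(u)\ \forall u\in\cT\},\qquad\Phi(Y)=\sum_{u\in\cT}\xi_u\sigma_Y(u).\]
The \emph{hull} $D(Y)$ is closed, $\Phi$ is translation invariant, and $\diam D(Y)=O(\Phi(Y))=O(\diam Y)$. If two hulls are at bounded distance, placing the origin near both shows that
\begin{equation}\label{eq:subadd}
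\Phi(Y\cup Y')=\Phi(Y)+\Phi(Y')-\sum_u\xi_u\min(\sigma_Y(u),\sigma_{Y'}(u))\le\Phi(Y)+\Phi(Y')+O(1).
\end{equation}

We claim that there is a constant $\rho$ such that
\begin{equation}\label{eq:crumb}
[\bH\cup Z]\setminus\bH\subset Z+B(\rho)
\end{equation}
whenever $|Z|<a$ and $\bH$ is a lattice translate of $\bH_u$ with $u\in\cT$. Argue by induction on $|Z|$, with $Z$ disjoint from $\bH$, and let $\rho'$ work for smaller sets. If $Z$ splits into two parts at distance more than $2\rho'+2R$, they do not interact. Otherwise $Z$ has bounded diameter. If its hull is not linked to $\bH$, then $\bH\cup D(Z)$ is closed. There remain finitely many sets $Z$ up to translations preserving $\bH$, and each infects finitely many sites, as $|Z|<\alpha(u)$. This proves \eqref{eq:crumb}. Any site outside a hull $D$ lies outside some such half-space containing $D$. So we also get $[D\cup Z]\setminus D\subset Z+B(\rho)$, and this holds for $D=\varnothing$ as well.

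Let $Y$ be a $k$-droplet and $\kappa=2\rho+2R$. Split $Y$ into components for steps of length at most $\kappa$. Call a component \emph{small} if it has fewer than $a$ sites, and let $Y^*$ be the union of the others. Starting from the singletons of $Y^*$, merge classes whose hulls are within distance $3a\kappa$. By \eqref{eq:subadd}, each final hull has diameter $O(|Y^*|)$.

A small component $Z$ is within distance $\kappa$ of at most one final hull $D$. Take $D=\varnothing$ if there is none, and set $Z^+=[D\cup Z]\setminus D\subset Z+B(\rho)$. Distinct final hulls are unlinked, distinct sets $Z^+$ are unlinked, and $Z^+$ is linked to no final hull other than $D$. Hence the union of all these sets is closed, and its components have diameter $O(1+|Y^*|)$.

This union contains $[Y]$, so $|Y^*|=\Omega(k)$ for large $k$. Each site of $Y^*$ lies in a subset of $Y$ with $a$ sites and diameter at most $a\kappa$. So $Y$ contains $j=\lceil ck\rceil$ disjoint sets of this kind, for some $c>0$. There are $N=O(k^d)$ such sets in $B(x,3k)$, and the probability in question is at most $\binom Njq^{aj}\le(eNq^a/j)^j$.
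\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:MT}]
Order $\Z^d$ by the value of $\ip\cdot v$, breaking ties lexicographically. Let $f=\sum_Sf_S$ be the orthogonal decomposition in which $f_S$ depends only on the sites of $S$ and has mean zero with respect to each of them. Let $g_x=\sum_{S\ni x}f_S$, and let $E_x$ denote averaging over all sites preceding $x$. Then $E_xg_x=\sum_{\min S=x}f_S$, so
\[\var(f)=\sum_x\|E_xg_x\|_2^2\le2\sum_x\|E_x(\1_{\cE_x}g_x)\|_2^2+2\sum_x\|E_x(\1_{\cE_x^c}g_x)\|_2^2.\]
By Jensen's inequality, $\|E_x(\1_{\cE_x}g_x)\|_2^2\le\mu(\1_{\cE_x}\var_x(f))$.

In the last sum, first average over the sites preceding $x$ outside $x+\Delta$, and then apply Cauchy--Schwarz on $x+\Delta$. This bounds the term of $x$ by $\mu(\cE^c)\sum_S\|f_S\|_2^2$, the sum being over sets $S\ni x$ whose elements preceding $x$ all lie in $x+\Delta$. For such $S$ we have $\min S\in x+(\Delta\cup\{0\})$, so each $S$ is counted for at most $1+|\Delta|$ sites $x$. The last sum is therefore at most $\var(f)/4$, and the lemma follows.
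\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, \emph{J. Phys. A} 21 (1988).
\bibitem{BBMS} P. Balister, B. Bollob\'as, R. Morris and P. Smith, Universality for monotone cellular automata, arXiv:2203.13806.
\bibitem{BBMS2} P. Balister, B. Bollob\'as, R. Morris and P. Smith, The critical length for growing a droplet, arXiv preprint (2022).
\bibitem{Ben} C. H. Bennett, Time/space trade-offs for reversible computation, \emph{SIAM J. Comput.} 18 (1989).
\bibitem{BK} J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985).
\bibitem{Bla} D. Blanquicett, Anisotropic bootstrap percolation in three dimensions, \emph{Ann. Probab.} 48 (2020).
\bibitem{BDMS} B. Bollob\'as, H. Duminil-Copin, R. Morris and P. Smith, Universality for two-dimensional critical cellular automata, \emph{Proc. Lond. Math. Soc.} 126 (2023).
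\bibitem{BSU} B. Bollob\'as, P. Smith and A. Uzzell, Monotone cellular automata in a random environment, \emph{Combin. Probab. Comput.} 24 (2015).
\bibitem{CDG} F. Chung, P. Diaconis and R. Graham, Combinatorics for the East model, \emph{Adv. in Appl. Math.} 27 (2001).
\bibitem{GG} J. Gravner and D. Griffeath, First passage times for threshold growth dynamics on $\Z^2$, \emph{Ann. Probab.} 24 (1996).
\bibitem{Har} T. E. Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960).
\bibitem{H} I. Hartarsky, Refined universality for critical KCM: upper bounds, \emph{Comm. Math. Phys.} 405 (2024).
\bibitem{HM} I. Hartarsky and L. Mar\^ech\'e, Refined universality for critical KCM: lower bounds, \emph{Combin. Probab. Comput.} 31 (2022).
\bibitem{HMaT} I. Hartarsky, L. Mar\^ech\'e and C. Toninelli, Universality for critical KCM: infinite number of stable directions, \emph{Probab. Theory Related Fields} 178 (2020).
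\bibitem{HMT} I. Hartarsky, F. Martinelli and C. Toninelli, Universality for critical KCM: finite number of stable directions, \emph{Ann. Probab.} 49 (2021), arXiv:1910.06782.
\bibitem{HMT2} I. Hartarsky, F. Martinelli and C. Toninelli, Sharp threshold for the FA-2f kinetically constrained model, \emph{Probab. Theory Related Fields} 185 (2023).
\bibitem{HT} I. Hartarsky and C. Toninelli, \emph{Kinetically constrained models}, SpringerBriefs in Mathematical Physics 53 (2025), arXiv:2412.13634.
\bibitem{Mar} L. Mar\^ech\'e, Combinatorics for general kinetically constrained spin models, \emph{SIAM J. Discrete Math.} 34 (2020).
\bibitem{MMT} F. Martinelli, R. Morris and C. Toninelli, Universality results for kinetically constrained spin models in two dimensions, \emph{Comm. Math. Phys.} 369 (2019).
\bibitem{MT} F. Martinelli and C. Toninelli, Towards a universality picture for the relaxation to equilibrium of kinetically constrained models, \emph{Ann. Probab.} 47 (2019).
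\end{thebibliography}
\end{document}
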